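\documentclass[aps,prd,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm,slashed}
\newcommand{\yb}{\bar{y}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\cD}{{\cal D}}
\newcommand{\Ft}{\widetilde{F}}

\begin{document}

\title{Strange quark helicity in the proton from nonlocal chiral effective
theory with arbitrary correlation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The one-loop helicity-dependent strange quark distribution in the proton,
$\Delta s$, is derived in nonlocal chiral SU(3) effective theory for
arbitrary octet and decuplet correlation functions. The splitting functions
involving decuplet baryons are found to contain derivatives of
$\delta$-functions, absent from previous calculations, which control the
limit $x\to1$. The lowest moment $\langle\Delta s\rangle$ reduces to a single
integral with algebraic kernels, from which we obtain its exact minimum over
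all correlation functions at a given mean square kaon field. We also bound
$\langle\Delta s\rangle$ from below in terms of the number of virtual kaons in
the proton. The negative sign found with dipole regulators is not a general
feature of the theory, and no regulator with a kaon number in the range
inferred from hyperon production, and a perturbative kaon field, reaches the
central values obtained in lattice QCD.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Strange quarks have been part of the discussion of the proton spin since the
measurement of $g_1$ by the European Muon Collaboration~\cite{EMC}. Their
polarization is still poorly constrained by data~\cite{Nocera}. Without the
assumption of SU(3) symmetry, a global QCD analysis gives $-0.03(10)$ for the
integral of $\Delta s+\Delta\bar s$~\cite{JAM}. Lattice QCD is now
considerably more precise, with results of $-0.053(8)$~\cite{PNDME},
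$-0.046(8)$~\cite{ETM} and, most recently, $-0.0325(78)$~\cite{Mainz}.

A natural source of polarized strangeness is the dissociation of the proton
into a kaon and a hyperon. This was first studied in meson cloud
models~\cite{Signal,Holtmann,Malheiro}. The matching of twist-two operators
onto chiral effective theory~\cite{ChenJi} later allowed Wang
{\it et al.}~\cite{Wang} to include all one-loop diagrams with octet and
decuplet baryons, using Pauli-Villars regularization. He
{\it et al.}~\cite{He} carried out the calculation in the nonlocal
theory~\cite{Salamu1,Salamu2} with dipole correlation functions, and found
$\langle\Delta s\rangle=[-5.1,-2.6]\times10^{-3}$. The nonlocal framework has
since been extended to spin-averaged generalized parton
distributions~\cite{Gao}, and is reviewed in Ref.~\cite{Review}. To our
knowledge, Refs.~\cite{Wang,He} remain the most complete chiral calculations
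of $\Delta s(x)$.

The two calculations give nearly the same moment, which was taken in
Ref.~\cite{He} as an indication that it is insensitive to the regulator. The
moment arises from large cancellations, however, and the shape of the
correlation functions is not known. Two examples cannot decide whether the
sign is a prediction of the theory, or whether another shape would close the
order of magnitude gap to the lattice results.

In this paper we answer both questions by solving the one-loop problem for
general correlation functions. Our tools are a rotation to spacelike momenta,
as in the Cottingham formula~\cite{Cottingham}, and the hyperspherical
expansion familiar from QED~\cite{Levine}. In Sec.~\ref{sec:L} we specify the
theory, which is that of Ref.~\cite{He}. The splitting functions are derived
in Sec.~\ref{sec:fy}, including the terms needed to complete those of
Ref.~\cite{He}. In Sec.~\ref{sec:mom} we compute the lowest moment and derive
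the two bounds, Eqs.~(\ref{eq:opt}) and (\ref{eq:nbound}). Numerical values are
discussed in Sec.~\ref{sec:num}, and Sec.~\ref{sec:con} gives our conclusions.

\section{Effective Lagrangian}
\label{sec:L}

The proton couples to a kaon $\phi$ and an octet ($B=\Lambda,\Sigma$) or
decuplet ($T=\Sigma^*$) baryon through~\cite{Salamu1,He}
\begin{equation}
{\cal L}=\frac{C_{B\phi}}{f}\,\bar p\gamma^\mu\gamma_5B\,\partial_\mu\phi_B
+\frac{C_{T\phi}}{f}\,\bar p\,\Theta^{\mu\nu}T_\nu\,\partial_\mu\phi_T
+{\rm H.c.},
\end{equation}
where $\phi_{B,T}(x)=\int d^4a\,F_{B,T}(a)\,\phi(x+a)$ and
$\Theta^{\mu\nu}=g^{\mu\nu}-(Z+\frac12)\gamma^\mu\gamma^\nu$. We take $Z=1/2$,
as in Refs.~\cite{Wang,Salamu2}. The value $Z=-1/2$ is mentioned in the text
of Ref.~\cite{He}, but the comparison in Sec.~\ref{sec:fy} shows that the
splitting functions there also correspond to $Z=1/2$. The strange axial
current contains the structures
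\begin{equation}
\bar B\gamma^\mu\gamma_5B,\quad
i\bar p\gamma^\mu B\phi_B,\quad
\bar p\gamma^\mu\gamma_5p\,\phi_B\phi_B^\dagger,\quad
\overline T_\alpha\gamma^\mu\gamma_5T^\alpha,\quad
\bar B\Theta^{\mu\nu}T_\nu
\end{equation}
and their conjugates. These generate, in order, the octet rainbow,
Kroll-Ruderman (KR), tadpole, decuplet rainbow and octet-decuplet transition
diagrams. The bare proton carries no strangeness.

Let $p$, $k$ and $q=p-k$ be the proton, kaon and hyperon momenta, $M$ and $m$
the proton and kaon masses, and $\tau=-k^2$. The Fourier transforms
$\Ft_{B,T}(\tau)$ of the correlation functions enter through
\begin{equation}
G_{ab}(\tau)=\frac{\Ft_a(\tau)\Ft_b(\tau)}{\tau+m^2},\qquad a,b=B,T.
\end{equation}
We assume only that $\Ft_B$ and $\Ft_T$ are real and continuous for
$\tau\geq0$, with $\int_0^\infty d\tau\,\tau^2\Ft_a^2$ finite. The choice made
in Ref.~\cite{He} is $\Ft_a=[(\Lambda_a^2-m^2)/(\Lambda_a^2+\tau)]^2$.

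With $n^2=0$, $n\cdot p=1$ and $\yb=1-y$, the convolution formula of
Refs.~\cite{Wang,He} is
\begin{align}
\Delta s(x)&=\frac1{(4\pi f)^2}\sum_j\int\frac{dy}{\yb}\,
\Phi_j(y)\,g_j\Big(\frac x\yb\Big),\label{eq:conv}\\
\Phi_j(y)&=\int\frac{d^4k}{i\pi^2}\,G_j(\tau)\,X_j\,\delta(y-n\cdot k).
\label{eq:Phi}
\end{align}
The baryon lines $X_j$ are computed in the next section. The functions $g_j$
in Table~\ref{tab:in} are the products of couplings and input distributions of
Ref.~\cite{He}, summed over charge states, with the decuplet coupling
${\cal C}=-2D$. We normalize the valence inputs to the charges in the
Lagrangian, so that $\Delta u$, $\Delta d$, $u$ and $d$ integrate to $2F$,
$F-D$, 2 and 1, respectively.

\begin{table}[t]
\caption{Ingredients of Eqs.~(\ref{eq:conv}) and (\ref{eq:Phi}).}
\label{tab:in}
\begin{tabular}{l|ccc}\hline\hline
diagram $j$ & ~$G_j$~ & $g_j(x)$ & $\int_0^1dx\,g_j$\\ \hline
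$\Lambda$ rainbow & $G_{BB}$ & $\frac1{36}(D+3F)^2(2\Delta u-\Delta d)$
 & ~$\gamma_\Lambda\equiv\frac1{36}(D+3F)^3$\\
$\Sigma$ rainbow & $G_{BB}$ & $\frac34(D-F)^2\Delta d$
 & $\gamma_\Sigma\equiv-\frac34(D-F)^3$\\
$\Lambda$ KR & $G_{BB}$ & $-\frac1{12}(D+3F)(2u-d)$ & $-\frac14(D+3F)$\\
$\Sigma$ KR & $G_{BB}$ & $\frac34(D-F)\,d$ & $\frac34(D-F)$\\
tadpole & $G_{BB}$ & $\frac12(\Delta u+\Delta d)$ & $\frac12(3F-D)$\\
decuplet rainbow & $G_{TT}$ & $\frac12D^2(\Delta u-2\Delta d)$ & $D^3$\\
transition & $G_{TB}$ & $\frac12D(D-F)(\Delta u-2\Delta d)$ & $D^2(D-F)$\\
\hline\hline
\end{tabular}
\end{table}

\section{Hadronic splitting functions}
\label{sec:fy}

We work in the proton rest frame, with the spin along the third axis and
$y=(k^0+k^3)/M$. For a hyperon $a=\Lambda,\Sigma,T$ we write $\Mb_a=M_a+M$,
$\Delta_a=M_a-M$ and $d_a=M_a^2-M^2$, and we use the variables
\begin{gather}
\omega=k^0,\qquad h=\bm k^2=\tau+\omega^2,\qquad
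\epsilon=q^3=\omega-My,\qquad E=\Mb_T-\omega,\nonumber\\
\cD_a=M_a^2-q^2=\tau+d_a+2M\omega .
\end{gather}

\subsection{Reduction to spacelike virtualities}

Since $M_a>M$, no baryon pole obstructs the rotation to
$\omega=i\sqrt\tau\cos\theta$. The moments of Eq.~(\ref{eq:Phi}) become
\begin{equation}
\int dy\,y^\ell\,\Phi_j(y)=\int_0^\infty d\tau\,\tau\,G_j(\tau)\,
\langle y^\ell X_j\rangle,
\label{eq:eucl}
\end{equation}
where the brackets denote the average over the Euclidean three-sphere. This is
an identity for regulators, such as the dipole, whose only singularities are
timelike poles. For other correlation functions it is the usual Euclidean
definition of a nonlocal loop.

Let $Y_a(\tau)\in(0,1)$ be the positive root of
$M^2Y^2+(\tau+d_a)Y=\tau$, and define $v_a\in(0,1)$ by
\begin{equation}
Y_a=\frac{2\tau}{\tau+d_a+\sqrt{(\tau+d_a)^2+4M^2\tau}},\qquad
v_a=\frac{M^2Y_a^2}{\tau}.
\end{equation}
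The inverse of $Y_a(\tau)$ is $\tau_a(y)=yM_a^2/\yb-yM^2$. In these variables
$\cD_a=(\tau/Y_a)(1-v_a+2i\sqrt{v_a}\cos\theta)$, so that
\begin{equation}
\frac1{\cD_a}=\frac{Y_a}\tau\sum_{\ell\geq0}(-i\sqrt{v_a})^\ell\,
U_\ell(\cos\theta),
\label{eq:geg}
\end{equation}
where the Chebyshev polynomials $U_\ell$ are orthonormal on the sphere.
Because $n^2=0$, the power $y^\ell$ is a harmonic polynomial in $k$. Its
average over the direction of $\bm k$ is therefore
$(i\sqrt\tau/M)^\ell U_\ell(\cos\theta)/(\ell+1)$, with the constant fixed at
$\theta=0$. It follows that
\begin{equation}
\tau\Big\langle\frac{y^\ell}{\cD_a}\Big\rangle
=\frac{Y_a^{\ell+1}}{\ell+1}=\int_0^{Y_a}dy\,y^\ell .
\end{equation}
A distribution of compact support is determined by its moments. For any
polynomial $P(\tau,y)$, pole terms in $X_j$ thus contribute to $\Phi_j$ as
\begin{equation}
\frac P{\cD_a}\ \to\ \int_{\tau_a(y)}^\infty d\tau\,G_jP,\qquad\quad
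\frac P{\cD_a^2}\ \to\ \frac y\yb\,G_jP\Big|_{\tau=\tau_a(y)},
\label{eq:poles}
\end{equation}
where the second rule follows from the first by applying
$-\partial/\partial M_a^2$ at fixed $P$.

After the poles in $\omega$ are removed at fixed $\tau$ and $y$, each $X_j$
leaves a polynomial of the form
$Q=Q_0(y)+Q_1(y)M\omega+Q_2\,y(M\omega)^2$, with $\tau$-dependent
coefficients. The average $\langle y^\ell\omega^{\ell'}\rangle$ vanishes if
$\ell>\ell'$ or if $\ell+\ell'$ is odd, while
$\langle yM\omega\rangle=-\tau/4$ and
$\langle(yM\omega)^2\rangle=\tau^2/12$. Hence
$Q\to a\,\delta(y)+a'\,\delta'(y)$, with
\begin{equation}
a=\int_0^\infty\! d\tau\,\tau G_j\Big[Q_0(0)-\frac\tau4Q_1'(0)\Big],\qquad
a'=\int_0^\infty\! d\tau\,\tau G_j
\Big[\frac\tau4Q_1(0)-\frac{\tau^2}{12}Q_2\Big].
\label{eq:zero}
\end{equation}
The $\delta(y)$ terms are well known in the pseudovector
theory~\cite{Burkardt}. Terms linear in $\omega$ are odd in $k$, but they do
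not vanish at fixed $y$, and contribute instead to $\delta'(y)$.

\subsection{Octet intermediate states}

Let $[a,b]=\big(a+b(\slashed q-q^0)\big)u(p)$. Up to normalization, this
spinor has upper and lower components $a\xi$ and $b\,\bm\sigma\cdot\bm q\,\xi$,
where $\xi$ is the proton Pauli spinor. With
${\cal N}=\bar u\slashed n\gamma_5u$, one has
\begin{align}
\overline{[a,b]}\,\slashed n\gamma_5\,[a',b']/{\cal N}
&=aa'+\epsilon(ab'+a'b)+(2\epsilon^2-h)bb',\nonumber\\
\overline{[a,b]}\,\gamma_5\,[a',b']/{\cal N}&=M\epsilon\,(ab'-a'b).
\label{eq:bil}
\end{align}
Kaon emission produces
$\chi_B=(\slashed q+M_B)\slashed k\gamma_5u=\gamma_5[S_B,\Mb_B]$, where
$S_B=\tau-\Delta_B\omega$. The baryon lines are then $X^{\rm(tad)}=1$ and
\begin{equation}
X_B^{\rm(KR)}=\frac{2(S_B+\epsilon\Mb_B)}{\cD_B},\qquad
X_B^{\rm(rbw)}=\frac{(S_B+\epsilon\Mb_B)^2-\Mb_B^2(h-\epsilon^2)}{\cD_B^2}.
\end{equation}
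We substitute $S_B+\epsilon\Mb_B=\cD_B-\Mb_B(\Delta_B+yM)$ and
$h-\epsilon^2=\yb(\tau-\tau_B)+y\cD_B$, and apply Eqs.~(\ref{eq:poles}) and
(\ref{eq:zero}). In terms of $J=\int_0^\infty d\tau\,\tau G_{BB}$ and
$\Gamma_B(y)=\int_{\tau_B(y)}^\infty d\tau\,G_{BB}$, the results are
\begin{align}
\Phi^{\rm(tad)}&=J\delta(y),\qquad
\Phi_B^{\rm(KR)}=2J\delta(y)-2\Mb_B(\Delta_B+yM)\Gamma_B,\nonumber\\
\Phi_B^{\rm(rbw)}&=\Phi_B^{\rm(KR)}-J\delta(y)
+\Mb_B^2\,y\Big[\frac{(\Delta_B+yM)^2}{\yb}\,G_{BB}(\tau_B)-\Gamma_B\Big].
\label{eq:Phi8}
\end{align}
For the dipole these reduce, after one integration by parts, to
Eqs.~(10)--(18) of Ref.~\cite{He}.

\subsection{Decuplet intermediate states}

The decuplet analog of $\chi_B$ is
\begin{equation}
\psi^\alpha=(\slashed q+M_T)\Big[g^{\alpha\beta}
-\frac{\gamma^\alpha\gamma^\beta}3
-\frac{\gamma^\alpha q^\beta-\gamma^\beta q^\alpha}{3M_T}
-\frac{2q^\alpha q^\beta}{3M_T^2}\Big]\Theta_{\beta\nu}k^\nu u .
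\end{equation}
Moving $\gamma^\alpha$ to the left and using $\slashed ku=(M-\slashed q)u$
gives
\begin{equation}
\psi^\alpha=p^\alpha[E,1]+\frac{M}{3M_T}\gamma^\alpha[h,E]
-\frac{q^\alpha}{3M_T^2}\big[3M_T(ME+\cD_T)+2Mh,\ M(2E-3M_T)\big],
\label{eq:psi}
\end{equation}
and $\gamma\cdot\psi=\cD_T\,[3M_T\omega,-3M_T-2M]/(3M_T^2)$. The two baryon
lines are $X_T=N_T/\cD_T^2$ and $X_{TB}=N_{TB}/(\cD_\Sigma\cD_T)$, where
\begin{equation}
N_T=-\bar\psi_\alpha\slashed n\gamma_5\psi^\alpha/{\cal N},\qquad
N_{TB}=2\bar\chi_\Sigma\,(n\cdot\psi-\slashed n\,\gamma\cdot\psi)/{\cal N}.
\end{equation}
The first is evaluated with
$\gamma^0\slashed n\gamma_5=(\gamma_5+\Sigma^3)/M$ and
$\sigma^i\sigma^3\sigma^i=-\sigma^3$, and the second with Eq.~(\ref{eq:bil}).
We find
\begin{align}
N_T={}&\frac{2M^2}{9M_T^2}
\big[2h(E^2-h)+2\epsilon hE+\epsilon^2(3h-E^2)\big]\nonumber\\
&+\frac{4M^2h\,\cD_T}{9M_T^4}\big[3M_TE+\epsilon(M_T+2E)+2\epsilon^2\big]
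\nonumber\\
&+\frac{\cD_T^2}{M_T^2}\Big[\tau+\frac{4M}{3M_T}(h-\epsilon\omega)
+\frac{4M^2}{9M_T^2}(h-2\epsilon^2)\Big],\label{eq:NT}\\
N_{TB}={}&-\frac{2\Mb_\Sigma}{3M_T^2}\Big[MM_TE(h+\epsilon^2)
+2Mh\epsilon(E+\epsilon)\nonumber\\
&\hspace{2cm}+\cD_T\big((3M_T+2M)h-(3M_T+4M)\epsilon^2\big)\Big]\nonumber\\
&+\frac{2MS_\Sigma}{3M_T^2}
\big[M_Th+2h\epsilon+(2E-3M_T)\epsilon^2-3M_Ty\,\cD_T\big].\label{eq:NTB}
\end{align}
The splitting functions for arbitrary correlation functions are therefore
\begin{align}
\Phi_T={}&\frac{y(M_T+\yb M)^4(M_T-\yb M)^2}{18M_T^2\,\yb^3}\,G_{TT}(\tau_T)
+\int_{\tau_T}^\infty\!d\tau\,\frac{G_{TT}}{2M}
\frac{\partial N_T}{\partial\omega}\Big|_{\cD_T=0}\nonumber\\
&+a_T\,\delta(y)+a_T'\,\delta'(y),\label{eq:PhiT}\\
\Phi_{TB}={}&\frac1{M_T^2-M_\Sigma^2}\Big[
\int_{\tau_\Sigma}^\infty\!d\tau\,G_{TB}N_{TB}\big|_{\cD_\Sigma=0}
-\int_{\tau_T}^\infty\!d\tau\,G_{TB}N_{TB}\big|_{\cD_T=0}\Big]\nonumber\\
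&+a_{TB}\,\delta(y)+a_{TB}'\,\delta'(y),\label{eq:PhiTB}
\end{align}
where the derivative is taken at fixed $\tau$ and $y$.

To find the endpoint terms we divide Eqs.~(\ref{eq:NT}) and (\ref{eq:NTB}) by
their denominators as polynomials in $\omega$. With
$\Omega_T=\Mb_T^2(2M^2+2MM_T-3M_T^2)$, the decuplet quotient has
\begin{align}
18M_T^4\,Q_0(0)&=\Omega_T+(12M^2+18MM_T+15M_T^2)\tau+2\tau^2,\nonumber\\
9M_T^4\,Q_1(0)&=2\Mb_T(2M_T+M)-2\tau,\qquad 9M_T^4\,Q_2=-4,\\
9M_T^4\,Q_1'(0)&=10M^2+6MM_T+M_T^2+2\tau.\nonumber
\end{align}
With $\Omega_{TB}=\Mb_T(M_T+M_\Sigma)+d_\Sigma$, the transition quotient has
$3M_T^2Q_0(0)=\tau-\Omega_{TB}$, $3M_T^2Q_1=2(1+y)$ and $Q_2=0$.
Equation~(\ref{eq:zero}) then gives
\begin{align}
a_T&=\frac1{36M_T^4}\int_0^\infty\!d\tau\,\tau G_{TT}
\big[2\Omega_T+(14M^2+30MM_T+29M_T^2)\tau+2\tau^2\big],\nonumber\\
a_T'&=\frac1{54M_T^4}\int_0^\infty\!d\tau\,\tau^2G_{TT}
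\big[3\Mb_T(2M_T+M)-\tau\big],\label{eq:a}\\
a_{TB}&=\frac1{6M_T^2}\int_0^\infty\!d\tau\,\tau G_{TB}(\tau-2\Omega_{TB}),
\qquad
a_{TB}'=\frac1{6M_T^2}\int_0^\infty\!d\tau\,\tau^2G_{TB}.\nonumber
\end{align}

These results can be checked against Ref.~\cite{He}. At $\cD_T=0$, with
$k_\perp^2=h-\epsilon^2$, $N_T$ reproduces the on-shell numerator in Eq.~(20)
there, and its derivative along $k_\perp=0$ reproduces the off-shell numerator
in Eq.~(22) at that point. For the dipole, the $\delta$-function term printed
in Eq.~(23) of Ref.~\cite{He} corresponds to exactly $2a_T$. This appears to be
a misprint, since the value tabulated there agrees with $a_T$ (see
Sec.~\ref{sec:num}).

The $\delta'(y)$ terms have no counterpart in Ref.~\cite{He}. Defining
$\hat q=(\Delta u-2\Delta d)/2D$, which has unit integral, they add to the
strange helicity distribution the term
\begin{equation}
\Delta s^{(\delta')}(x)=-A'\,\frac{d}{dx}\big[x\,\hat q(x)\big],\qquad
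A'=\frac{D^3a_T'+D^2(D-F)a_{TB}'}{(4\pi f)^2}.
\label{eq:new}
\end{equation}
This shifts the $N$th Mellin moment by
$(N-1)A'\int_0^1dx\,x^{N-1}\hat q$, and so is invisible in the lowest moment.
If the inputs vanish as a common power of $1-x$, it vanishes with one power
fewer, and is the leading term of Eq.~(\ref{eq:conv}) as $x\to1$.

\section{Lowest moment}
\label{sec:mom}

\subsection{Kernels}

For $\ell=0$ in Eq.~(\ref{eq:eucl}), the average over the direction of $\bm k$
sets $\epsilon\to0$ and $\epsilon^2\to h/3$. Besides
$\langle h\rangle=3\tau/4$, we need the following consequences of
Eq.~(\ref{eq:geg}), in which the hyperon label is suppressed:
\begin{gather}
\Big\langle\frac1\cD\Big\rangle=\frac Y\tau,\qquad
\Big\langle\frac\omega\cD\Big\rangle=\frac v{2M},\qquad
\Big\langle\frac{h^2}\cD\Big\rangle=\frac{\tau Y}{16}(10+5v+v^2),\nonumber\\
{\cal A}\equiv\Big\langle\frac h\cD\Big\rangle=\frac Y4(3+v),\qquad
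{\cal B}\equiv\Big\langle\frac{h\omega}\cD\Big\rangle=\frac{MY^2}8(2+v),\\
\Big\langle\frac h{\cD^2}\Big\rangle=\frac{3Y^2}{4\tau},\qquad
\Big\langle\frac{h\omega}{\cD^2}\Big\rangle=\frac{MY^3}{2\tau},\qquad
\Big\langle\frac{h^2}{\cD^2}\Big\rangle=\frac{5Y^2}{16}(2+v).\nonumber
\end{gather}
The last line uses $\partial Y_a/\partial M_a^2=-Y_a^2/[\tau(1+v_a)]$. With the
positive measure $d\rho=\tau\,d\tau/[(4\pi f)^2(\tau+m^2)]$, the sum of all
diagrams takes the form
\begin{equation}
\langle\Delta s\rangle=\int d\rho\,\Big[K_8\,\Ft_B^2
-D^2(D-F)K_{TB}\,\Ft_B\Ft_T+D^3K_T\,\Ft_T^2\Big].
\label{eq:master}
\end{equation}

In the octet sector, integrating Eq.~(\ref{eq:Phi8}) over $y$ gives
$\langle X_B^{\rm(KR)}\rangle=\kappa_B$ and
$\langle X_B^{\rm(rbw)}\rangle=e_B-\beta_Bv_B+\kappa_B-1$, where
$\beta_B=\Mb_B^2/2M^2$ and
\begin{equation}
\kappa_B=2Y_B-\frac{\Delta_B}Mv_B,\qquad
e_B=\frac{\Mb_B^2Y_B^2(\Delta_B+MY_B)^2}{\tau^2(1+v_B)}
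=\frac{(1-Y_B+v_BM_B/M)^2}{1+v_B}.
\label{eq:e}
\end{equation}
Including the tadpole, we obtain
\begin{equation}
K_8=\sum_{B=\Lambda,\Sigma}\gamma_B(e_B-\beta_Bv_B)
-\eta\,(\kappa_\Lambda-\kappa_\Sigma)+c\,(\kappa_\Lambda-1),
\label{eq:K8}
\end{equation}
with $\eta=\gamma_\Sigma+\frac34(D-F)$ and
$c=\gamma_\Lambda+\gamma_\Sigma-\frac12(3F-D)$.

For the decuplet rainbow, the average of Eq.~(\ref{eq:NT}) gives
\begin{align}
K_T=\langle X_T\rangle={}&\frac{5v_T}{108M_T^2}
\big[6\Mb_T^2-8\Mb_TMY_T+M^2Y_T^2-4\tau\big]
+\frac{4M^2}{3M_T^3}\big(\Mb_T{\cal A}_T-{\cal B}_T\big)\nonumber\\
&+\frac{M^2\tau Y_T}{54M_T^4}(10+5v_T+v_T^2)
+\frac\tau{M_T^2}\Big(1+\frac M{M_T}+\frac{M^2}{9M_T^2}\Big).
\label{eq:KT}
\end{align}
For the transition, we use
$S_\Sigma=\cD_\Sigma-\Mb_\Sigma(\Delta_\Sigma+\omega)$ to write the numerator,
averaged over the direction of $\bm k$, as
\begin{equation}
-N_{TB}\to\frac{4Mh}{9M_T^2}\big[\Mb_\Sigma(L-L'\omega)-E\,\cD_\Sigma\big]
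+\cD_T\Big[\frac{4\Mb_\Sigma(3M_T+M)h}{9M_T^2}
+\frac{2\omega S_\Sigma}{M_T}\Big],
\end{equation}
where $L=(2M_T+\Delta_\Sigma)\Mb_T+\tau$ and $L'=\Delta_T+\Delta_\Sigma$.
Partial fractions then yield
\begin{align}
K_{TB}=-\langle X_{TB}\rangle={}&\frac{4M\Mb_\Sigma}{9M_T^2}\,
\frac{L({\cal A}_\Sigma-{\cal A}_T)-L'({\cal B}_\Sigma-{\cal B}_T)}
{M_T^2-M_\Sigma^2}
-\frac{4M}{9M_T^2}\big(\Mb_T{\cal A}_T-{\cal B}_T\big)\nonumber\\
&+\frac{4\Mb_\Sigma(3M_T+M)}{9M_T^2}{\cal A}_\Sigma
+\frac{MY_\Sigma^2}{M_T}+\frac{\Delta_\Sigma Y_\Sigma(1-v_\Sigma)}{2M_T}.
\label{eq:KTB}
\end{align}

\subsection{Minimum over correlation functions}

The kernel $K_T$ is positive for all $\tau>0$. Indeed, $\Mb_T>2M$ implies
$6\Mb_T^2>8\Mb_TMY_T$ and $\Mb_T{\cal A}_T>{\cal B}_T$, and the remaining
negative term, $-5v_T\tau/27M_T^2$, is smaller in magnitude than the last term
of Eq.~(\ref{eq:KT}). We can therefore complete the square in
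Eq.~(\ref{eq:master}),
\begin{gather}
\langle\Delta s\rangle=\int d\rho\,K_{\rm min}\Ft_B^2
+D^3\!\int d\rho\,K_T\big(\Ft_T-R\,\Ft_B\big)^2,\label{eq:square}\\
K_{\rm min}=K_8-\frac{D(D-F)^2}4\,\frac{K_{TB}^2}{K_T},\qquad
R=\frac{D-F}{2D}\,\frac{K_{TB}}{K_T}.
\end{gather}
The function $K_{\rm min}$ is continuous, with limits $(3F-D)/2$ as $\tau\to0$
and $c$ as $\tau\to\infty$, so it is bounded. The natural measure of the size
of the loops is the mean square of the smeared kaon field in units of $f^2$,
\begin{equation}
I=\int d\rho\,\Ft_B^2=\frac{\langle\phi_B^\dagger\phi_B\rangle}{f^2},
\end{equation}
which must be small for the expansion in $\phi/f$ to apply. Since $D>0$,
Eq.~(\ref{eq:square}) shows that for all $\Ft_B$ and $\Ft_T$,
\begin{equation}
\langle\Delta s\rangle\ \geq\ \int d\rho\,K_{\rm min}\Ft_B^2\ \geq\ -r\,I,
\qquad r=-\inf_\tau K_{\rm min}(\tau).
\label{eq:opt}
\end{equation}
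No information on the shape or strength of the $pT\phi$ vertex is needed.

Both inequalities are optimal. The first is an equality for $\Ft_T=R\Ft_B$,
and the second is approached by concentrating $\Ft_B$ where $K_{\rm min}$ is
close to its infimum. They remain optimal if one admits only multipole
regulators normalized to unity at the kaon pole. To see this, note that
$\zeta=(\Lambda^2-m^2)/(\Lambda^2+\tau)$ lies in $[0,1-m^2/\Lambda^2]$ for
$\tau\geq0$ and equals 1 at the pole. For continuous $\Ft$ of compact support,
$\Ft/\zeta^2$ is a uniform limit of polynomials in $\zeta$. Adding a multiple
of a high power of $\zeta$ then fixes the value at the pole, with an
arbitrarily small effect on the integrals.

\subsection{Bound in terms of the kaon number}
\label{sec:n}

Inclusive hyperon production constrains the one-kaon exchange
flux~\cite{Sullivan,Holtmann,Salamu2} rather than $I$. The integral of this
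flux is the number of kaons accompanying the hyperon $B$,
\begin{equation}
n_B=\frac{C_B^2\Mb_B^2}{(4\pi f)^2}\int_0^1\!dy\,y\int_{\tau_B(y)}^\infty\!
d\tau\,\frac{(\tau+\Delta_B^2)\Ft_B^2}{(\tau+m^2)^2}
=C_B^2\beta_B\int d\rho\,v_B\,\frac{\tau+\Delta_B^2}{\tau+m^2}\,\Ft_B^2,
\label{eq:nB}
\end{equation}
where $C_\Lambda^2=(D+3F)^2/12$ and $C_\Sigma^2=3(D-F)^2/4$. We now compare
$K_{\rm min}$ with this integrand at every $\tau$. From here on all quantities
are in GeV units, with $M=0.939$, $M_\Lambda=1.116$, $M_\Sigma=1.193$,
$M_T=1.385$ and $m=0.495$. Constants in inequalities are rounded in the
direction that preserves them.

Three properties follow from the quadratic equation for $Y_a$. First,
$Y_a/\tau\leq1/d_a$. Second,
$(1-v_a)/\sqrt{v_a}=(\tau+d_a)/(M\sqrt\tau)\geq2\sqrt{d_a}/M$, which gives
\begin{equation}
v_\Lambda<0.299,\qquad v_\Sigma<0.237,\qquad v_T<0.153.
\label{eq:v}
\end{equation}
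Third, for any two hyperons,
\begin{equation}
Y_a-Y_b=\frac{(M_b^2-M_a^2)\,Y_aY_b}{\tau(1+\sqrt{v_av_b})}
=\frac{M_b^2-M_a^2}{M^2}\,\frac{\sqrt{v_av_b}}{1+\sqrt{v_av_b}} .
\label{eq:diff}
\end{equation}

We begin with the decuplet terms. Set $w=Y_T/\tau$, so that
$Y_T=(1-d_Tw)/(1+M^2w)$. Equations~(\ref{eq:v}) and (\ref{eq:diff}) imply
$Y_\Sigma\leq Y_T+0.09$ and $Y_T/Y_\Sigma\geq1-0.495w$, as well as
\begin{equation}
\frac{{\cal A}_\Sigma-{\cal A}_T}{M_T^2-M_\Sigma^2}
=wY_\Sigma\Big[\frac34
+\frac{v_\Sigma(1-Y_T/Y_\Sigma)^2}{4(1+\sqrt{v_\Sigma v_T})}\Big]
\leq0.764\,wY_\Sigma .
\end{equation}
At fixed $\tau$ one has $d{\cal B}/d{\cal A}=2MY/3$, and hence
$0\leq{\cal B}_\Sigma-{\cal B}_T\leq M({\cal A}_\Sigma-{\cal A}_T)$. The first
term of Eq.~(\ref{eq:KTB}) is thus positive. The third outweighs the second,
so $K_{TB}>0$. Using also
$\Mb_T{\cal A}_T-{\cal B}_T\geq Y_T(3\Mb_T-MY_T)/4$ in Eqs.~(\ref{eq:KT}) and
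(\ref{eq:KTB}), we obtain
\begin{align}
K_{TB}/Y_\Sigma&\leq P_1\equiv1.79+2.68w+1.09Y_T,\nonumber\\
K_T/\tau&\geq P_2\equiv0.901+0.771w+0.689w^2+(0.044-0.190w-0.372w^2)Y_T.
\end{align}
Eliminating $Y_T$ gives
\begin{equation}
(1+M^2w)^2(9P_2-P_1^2)\geq0.2+w(1.4-2.3w+3.5w^2)+2.2w^4>0,
\end{equation}
since the quadratic in parentheses has no real root. Consequently,
\begin{equation}
\frac{K_{TB}^2}{4K_T}\leq\frac{9Y_\Sigma^2}{4\tau}\leq2.56\,v_\Sigma.
\label{eq:b1}
\end{equation}

Turning to the octet terms, Eq.~(\ref{eq:diff}) and $v_\Sigma\leq v_\Lambda$
give
\begin{equation}
\kappa_\Lambda-\kappa_\Sigma\leq0.404\,v_\Lambda+0.083\,v_\Sigma .
\label{eq:b2}
\end{equation}
Equation~(\ref{eq:diff}) also gives
$v_\Sigma\geq(d_\Lambda/d_\Sigma)^2v_\Lambda\geq0.451v_\Lambda$. The identity
$M_B^2/(1-Y_B)=M^2+\tau/Y_B$ shows that
$1-Y_\Sigma\leq(M_\Sigma/M_\Lambda)^2(1-Y_\Lambda)$. From the second form of
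$e_B$ in Eq.~(\ref{eq:e}) we then have
\begin{equation}
\frac{e_\Sigma}{e_\Lambda}\leq\frac{M_\Sigma^4}{M_\Lambda^4}\,
\frac{1+v_\Lambda}{1+0.451v_\Lambda}<1.5 .
\label{eq:b3}
\end{equation}
From the first form, with $Y=Y_\Lambda$ and $\tau=\tau_\Lambda(Y)$,
\begin{equation}
\frac{(\tau+m^2)\,e_\Lambda}{v_\Lambda}=\frac{\Mb_\Lambda^2}{M^2}\,
\frac{(\Delta_\Lambda+MY)\big[m^2+(d_\Lambda-m^2)Y+M^2Y^2\big]}
{Y(\Mb_\Lambda-MY)}>1.34 .
\label{eq:b4}
\end{equation}
Here the last fraction exceeds 0.28, because its numerator minus 0.28 times
its denominator is at least
$0.8Y(Y-0.2)^2+(0.0433-0.357Y+0.85Y^2)$, which is positive.

Now take $D=0.85$ and $F=0.41$, for which $\gamma_\Lambda=0.2500$,
$\gamma_\Sigma=-0.0639$, $\eta=0.2661$ and $c=-0.0039$. Since
$\kappa_\Lambda<2$, the last term of Eq.~(\ref{eq:K8}) is at least $c$.
Combining Eqs.~(\ref{eq:b1})--(\ref{eq:b4}) gives
\begin{equation}
K_{\rm min}\geq c+\frac{b_0\,v_\Lambda}{\tau+m^2}
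-b_\Lambda v_\Lambda-b_\Sigma v_\Sigma,
\end{equation}
where
\begin{gather}
b_0=1.34(\gamma_\Lambda+1.5\gamma_\Sigma)>0.206,\qquad
b_\Lambda=\beta_\Lambda\gamma_\Lambda+0.404\eta<0.707,\nonumber\\
b_\Sigma=\beta_\Sigma\gamma_\Sigma+0.083\eta+2.56D(D-F)^2<0.279 .
\end{gather}
Because $\sum_Bb_B(m^2-\Delta_B^2)<0.202<b_0$ and $v_\Sigma\leq v_\Lambda$,
this implies
\begin{equation}
K_{\rm min}\geq c-\sum_Bb_Bv_B\,\frac{\tau+\Delta_B^2}{\tau+m^2}.
\end{equation}
Inserting this in Eq.~(\ref{eq:opt}), with $C_\Lambda^2\beta_\Lambda>0.863$
and $C_\Sigma^2\beta_\Sigma>0.374$, we arrive at
\begin{equation}
\langle\Delta s\rangle\ \geq\ -0.82\,n_\Lambda-0.75\,n_\Sigma-0.004\,I
\label{eq:nbound}
\end{equation}
for all $\Ft_B$ and $\Ft_T$. Although it resembles a positivity bound,
Eq.~(\ref{eq:nbound}) includes the off-shell and endpoint terms, which are not
probabilities, and it contains no decuplet multiplicity. For $D=0.80$ and
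$F=0.46$ the same steps give
$\langle\Delta s\rangle\geq-0.83n_\Lambda-0.81n_\Sigma-0.032I$.

\section{Numerical results}
\label{sec:num}

The numbers in this section are direct evaluations of the algebraic kernels
and of elementary dipole integrals, with $f=0.093$~GeV, $D=0.85$ and $F=0.41$.
As a reference we use the cutoffs $\Lambda_B=1.1(1)$~GeV and
$\Lambda_T=0.8(1)$~GeV obtained from hyperon
production~\cite{Salamu2,He}.

\subsection{Splitting functions}

At the central cutoffs, the $\delta(y)$ terms of the octet rainbow, KR,
tadpole, decuplet and transition diagrams contribute $1.18$, $-2.41$, $1.20$,
$0.19$ and $-0.81$ to $10^2\langle\Delta s\rangle$. The corresponding entries
in Table~II of Ref.~\cite{He} are $1.18$, $-2.48$, $1.35$, $0.18$ and $-0.77$.
Exact agreement is not expected, since fitted input distributions were used
there.

The coefficient of the new term (\ref{eq:new}) is $A'=8.2\times10^{-4}$,
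whereas the $\delta(y)$ terms of the same two diagrams give
$-6.2\times10^{-3}\,\hat q(x)$. In the $N$th moment the new term therefore
cancels a fraction $0.13(N-1)$ of these. It is negative where $x\hat q$ rises
and positive where $x\hat q$ falls.

\subsection{Strange quark polarization}

\begin{table}[t]
\caption{Kernels of the lowest moment. The kernel
$K_{\rm eq}=K_8-D^2(D-F)K_{TB}+D^3K_T$ applies when $\Ft_T=\Ft_B$. The last row
is the ratio of dipoles with $\Lambda_T=0.8$~GeV and $\Lambda_B=1.1$~GeV.}
\label{tab:K}
\begin{tabular}{c|ccccccccc}\hline\hline
$\tau$ (GeV$^2$)&0&0.1&0.2&0.3&0.6&1&1.3&2&5\\ \hline
$K_8$&0.190&0.059&0.015&$-0.009$&$-0.043$&$-0.058$&$-0.063$&$-0.065$&$-0.052$\\
$K_{TB}$&0&0.52&0.82&1.02&1.38&1.64&1.77&1.97&2.29\\
$K_T$&0&0.20&0.36&0.51&0.88&1.32&1.63&2.33&5.21\\
$K_{\rm min}$&0.190&0.003&$-0.061$&$-0.093$&$-0.132$&$-0.143$&$-0.142$
&$-0.133$&$-0.094$\\
$K_{\rm eq}$&0.19&0.02&$-0.02$&$-0.02$&0.06&0.23&0.37&0.74&2.42\\ \hline
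$R$&0.87&0.68&0.58&0.52&0.41&0.32&0.28&0.22&0.11\\
$\Ft_T/\Ft_B$&0.60&0.53&0.47&0.43&0.36&0.30&0.28&0.25&0.20\\ \hline\hline
\end{tabular}
\end{table}

The kernels are listed in Table~\ref{tab:K}. Since $K_{\rm eq}$ takes both
signs, so does $\langle\Delta s\rangle$, even when a single correlation
function is used at all vertices. In that case the kernel is negative only in
a shallow window near $\tau=0.25$~GeV$^2$.

The last two rows show that the dipoles of Ref.~\cite{He} lie close to the
minimizing ratio $\Ft_T/\Ft_B=R$, where the moment is stationary with respect
to $\Ft_T$. This accounts for the weak and nonmonotonic dependence on
$\Lambda_T$ found there, with decuplet totals of $-0.34$, $-0.46$ and $-0.27$
in units of $10^{-2}$. Moving $\Ft_T$ away from $R\Ft_B$ can only increase
$\langle\Delta s\rangle$.

The minimum of $K_{\rm min}$ lies near $\tau=1.1$~GeV$^2$, and from the table
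the optimal constant in Eq.~(\ref{eq:opt}) is $r\approx0.14$. An octet dipole
has $I=0.063$ for $\Lambda_B=1.1$~GeV and $I=0.094$ for $\Lambda_B=1.2$~GeV.
Any pair of correlation functions with no larger $I$ thus has
$\langle\Delta s\rangle\gtrsim-0.009$ and $-0.013$, respectively. The lattice
value $-0.0325$~\cite{Mainz} would require $I\gtrsim0.23$.

A statement that does not rely on tabulated kernels follows from
Eq.~(\ref{eq:nbound}). Using Eq.~(\ref{eq:v}) in Eq.~(\ref{eq:nB}), the hardest
allowed dipole, $\Lambda_B=1.2$~GeV, has $n_\Lambda<0.0175$ and
$n_\Sigma<0.0064$. Correlation functions of any shape whose kaon numbers do
not exceed these values satisfy
\begin{equation}
\langle\Delta s\rangle>-0.020-0.004\,I.
\end{equation}
For the kaon numbers of the central dipole, $-0.020$ is replaced by $-0.013$.
Even at $I=1$, where the loop expansion has failed, the bound lies above the
central values of Refs.~\cite{PNDME,ETM,Mainz}. For small $I$ the differences
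amount to about 4, 3 and 1.5 of their standard deviations, respectively.

\section{Conclusion}
\label{sec:con}

We have derived the one-loop strange helicity distribution of nonlocal chiral
effective theory without choosing the correlation functions. The splitting
functions in Eqs.~(\ref{eq:Phi8}), (\ref{eq:PhiT}) and (\ref{eq:PhiTB}) depend
only on their values at spacelike momenta. They include $\delta'(y)$ terms that
modify the higher moments and the large-$x$ behavior of the dipole result.

For the lowest moment, a scan over two cutoff parameters is replaced by the
exact representation (\ref{eq:square}), the optimal bound (\ref{eq:opt}) and
the kaon number bound (\ref{eq:nbound}). The sign of $\langle\Delta s\rangle$
depends on the regulator, whereas the limit on its negative values holds for
every regulator.

These results refer to the one-loop theory of Sec.~\ref{sec:L}, and are not
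bounds on QCD. In particular, changing $Z$ amounts to adding contact
interactions. For general $Z$, the $q^\alpha$ term of $\psi^\alpha$ gives
$K_T\simeq-\frac29(Z-\frac12)^2\tau^2/M_T^4$ at large $\tau$, so that a bound
independent of $\Ft_T$ exists only for the value $Z=1/2$ used here and in the
earlier calculations. We have also neglected the slow evolution of the singlet
axial charge between the hadronic scale and that of the lattice results. If
the present lattice values persist, they will have to be explained by such
singlet and contact contributions, by heavier intermediate states or by higher
loops, since a change in the shape of the kaon cloud at the inferred kaon
number is not sufficient.

\end{document}
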